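\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Einf}{\mathbb{E}_{\infty}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\perfd}{\mathrm{perfd}}
\newcommand{\grpfd}{\mathrm{grpfd}}
\newcommand{\qcoh}{\mathrm{qcoh}}
\newcommand{\gr}{\text{-}\mathrm{gr}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
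\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Graded perfectoidization and algebraization]
{Graded Perfectoidization and Algebraization via Adjoint Functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Ishizuka and Yoshikawa on absolute
graded perfectoidization and on the algebraization of the perfectoidized
structure sheaf. The algebraization is obtained for every quasi-compact
separated scheme. Two points in its original formulation are incorrect; we
give a counterexample to each and prove the corrected statements.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a prime $p$. The \emph{absolute perfectoidization} $A_{\perfd}$ of a ring
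$A$ is the derived limit of all perfectoid $A$-algebras. It was introduced over
a perfectoid base by Bhatt--Scholze \cite{BS22}, and in general by
Bhatt--Ma--Patakfalvi--Schwede--Tucker--Waldron--Witaszek \cite{BMP24}, who
used it to study singularities in mixed characteristic. Its graded and global
forms enter the study of splitting conditions on projective schemes
\cite{IY26c,IWY26}.

Ishizuka and Yoshikawa defined graded perfectoid rings in \cite{IY25} and
constructed the graded form of perfectoidization in \cite{IY26a}. The following
is their first main theorem. Their assumption that the components of $R$ are
$p$-adically complete will not be needed.

\begin{theoremA}[{\cite[Theorem A]{IY26a}}]\label{ThmA}
Let $G$ be a torsion-free abelian group with $G=G[1/p]$, and let $R$ be a
$G$-graded ring.
\begin{enumerate}
\item The diagram of all $G$-graded perfectoid $R$-algebras has a limit
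$R_{\grpfd}$ in $\CAlg(\cD_{G\gr}(R))$.
\item The derived $p$-completion of $R_{\grpfd}$ is naturally isomorphic to
$R_{\perfd}$.
\item Suppose that $R$ is an algebra over a perfectoid ring and that
$R_{\perfd}$ is discrete. Then $R_{\grpfd}$ is an initial $G$-graded
perfectoid $R$-algebra.
\end{enumerate}
In addition, $(-)_{\grpfd}$ has the colimit preservation, base change and
descendability properties stated in Corollary~\ref{Further}.
\end{theoremA}

In \cite{IY26a}, assertion (2) is derived from the structure theory of graded
perfectoid rings \cite{IY25}, a limit criterion from the comodule theory of
derived graded modules \cite[Theorem 6.21]{IY26b}, and the base change theorem
\cite[Proposition 3.18]{BMP24}. Our proof of (1)--(3) uses none of these. Limits
over \emph{ungraded} perfectoid algebras are computed by a \v Cech complex, so
they commute with direct sums and localizations. Each component of a graded
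perfectoid ring is a natural summand of its completion, so the graded statement
is a retract of an ungraded one.

The second main theorem of \cite{IY26a} concerns the $p$-adic formal completion
$\wh X$ of a scheme $X$, and the $\Einf$-algebra $\cO_{\wh X,\perfd}$ whose
sections over the completion of an affine open $\Spec A$ are $A_{\perfd}$. The
same \v Cech complex shows that this algebra is quasi-coherent modulo $p$, and
nothing more is needed to algebraize it.

\begin{theoremA}[{cf.\ \cite[Theorem B]{IY26a}}]\label{ThmB}
For every quasi-compact separated scheme $X$, there is an algebra
$\cO_{X,\perfd}\in\CAlg(\cD_{\qcoh}(X))$ with the following properties.
\begin{enumerate}
\item Its derived $p$-completion is isomorphic to $\cO_{\wh X,\perfd}$ as an
$\Einf$-$\cO_X$-algebra.
\item If $\cO_X$ has bounded $p^\infty$-torsion, then in
$\CAlg(\cD_{\qcoh}(\wh X))$ we have
\begin{equation}\label{Formula}
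\lim_n\bigl(\cO_{X,\perfd}\otimes^L_{\cO_X}\cO_X/p^n\cO_X\bigr)
\cong\cO_{\wh X,\perfd}.
\end{equation}
\item If $L$ is an ample line bundle on $X$, then $\cO_{X,\perfd}\cong\wt S$,
where
\[
S=\bigoplus_{n\in\Z}R\Gamma\bigl(\wh X,\cO_{\wh X,\perfd}\otimes L^{\otimes n}\bigr)
\]
is viewed as a graded $\Einf$-algebra over
$R=\bigoplus_{n\ge0}H^0(X,L^{\otimes n})$.
\end{enumerate}
\end{theoremA}

In \cite{IY26a}, the scheme $X$ is required to have an ample line bundle and to
be universally closed over $H^0(X,\cO_X)$. Besides removing these requirements
from the existence statement, Theorem~\ref{ThmB} departs from
\cite[Theorem B]{IY26a} in two places. In both, the original statement is false.
\begin{itemize}
\item It is asserted there that $\wt{R_{\grpfd}}$ is an algebraization. This
fails already for the spectrum of a perfectoid valuation ring
(Proposition~\ref{CounterOne}). Assertion (3) is the replacement.
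\item Formula \eqref{Formula} is asserted there when only $H^0(X,\cO_X)$ has
bounded $p^\infty$-torsion. In that generality there may be no algebra at all
satisfying \eqref{Formula} (Proposition~\ref{CounterTwo}). One must either bound
the torsion of $\cO_X$, as in (2), or reduce modulo $p^n$ in the derived sense,
as in (1).
\end{itemize}

Several ingredients come from earlier work. The \v Cech complex of a weakly
initial object is the device of \cite[Proposition 8.5]{BS22}, and a graded
version of it is built in \cite[Lemma 3.21 and Proposition 3.22]{IY26a}. Group
algebras of perfectoid rings are used in \cite[Proposition 3.7]{IY26a}, and a
retraction onto a graded component is used to prove discreteness in
\cite[Proposition 3.16]{IY26a}. We also follow that paper in reducing
Corollary~\ref{Further} to its ungraded counterpart. Algebraizing by the right
adjoint of $\cD_{\qcoh}(X)\subseteq\cD(X)$ is an idea from the GAGA theorems of
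Hall \cite{Hal23} and Zavyalov \cite[Chapter 5]{Zav25}, and the formula in
Theorem~\ref{ThmB}(3) is Serre's construction $\Gamma_*$.

\subsection*{Structure of this paper}
Section~\ref{SecPrelim} fixes conventions and states the results that we quote.
Section~\ref{SecGraded} proves Theorem~\ref{ThmA}. Sections~\ref{SecSheaf}
and~\ref{SecAlg} prove Theorem~\ref{ThmB}; from Section~\ref{SecGraded} they use
only Proposition~\ref{Cech}. The counterexamples are in Appendix~\ref{SecApp},
on which the proofs do not depend.

\section{Preliminaries}\label{SecPrelim}

\subsection{Notation and terminology}
\begin{enumerate}
\item Rings are commutative, derived categories are $\infty$-categories, and
limits are derived. A limit over a large category is formed in a larger
universe; it \emph{exists} if the result is small.
\item We write $M/^Lp^n$ for the cone of $p^n$ on $M$, and
$M^\wedge=\lim_nM/^Lp^n$ for the derived $p$-completion. This functor commutes
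with limits and inverts every map that is an isomorphism modulo $p$. The
classical $p$-adic completion of a module is $\wh M$. It equals $M^\wedge$ when
$M$ has bounded $p^\infty$-torsion.
\item The group $G$ is as in Theorem~\ref{ThmA}, and ``graded'' means
$G$-graded. The $\infty$-category of derived graded modules over a graded ring
$R$ is $\cD_{G\gr}(R)$. Limits in it, and in $\CAlg(\cD_{G\gr}(R))$, are
computed degree by degree. \emph{Gradedwise} completeness and completion refer
to each component separately.
\item We use Quillen's Theorem A \cite[Theorem 4.1.3.1]{Lur09}: restriction
along a functor $u\colon\mathcal C\to\mathcal C'$ does not change limits if all
comma categories $u/c'$ are weakly contractible. In particular,
\emph{restriction along a left adjoint does not change limits}, since each
$u/c'$ then has a final object.
\end{enumerate}

\subsection{Perfectoid rings}
We need three standard facts.
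\begin{enumerate}
\item[(P1)] The perfectoid rings are the rings $Q=W(S)/\xi$, where $S$ is a
perfect $\mathbb F_p$-algebra, $\xi=(\xi_0,\xi_1,\dots)$ with
$\xi_1\in S^\times$, and $S$ is $\xi_0$-adically complete. They are $p$-adically
complete and satisfy $Q[p^\infty]=Q[p]$
\cite[Lemmas 2.33, 2.34, 3.8 and Theorem 3.10]{BS22}.
\item[(P2)] Products of perfectoid rings are perfectoid, and so is
$\wh{Q[1/f]}$ for $Q$ perfectoid and $f\in Q$ \cite[Example 3.8]{BIM19}. So is
$\wh{Q[M]}$ for a uniquely $p$-divisible commutative monoid $M$: it is
$W(S')/\xi$, where $S'$ is the $\xi_0$-adic completion of the perfect ring $S[M]$.
\item[(P3)] A $p$-adically complete quotient of a perfectoid ring has an initial
perfectoid algebra \cite[Corollary 7.3]{BS22}.
\end{enumerate}

For a ring $A$, let $\cP_A$ be the category of perfectoid $A$-algebras. We use
the description
\[
A_{\perfd}=\lim_{Q\in\cP_A}Q
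\]
of the absolute perfectoidization (\cite[Proposition 8.5]{BS22},
\cite[Proposition 3.14]{BMP24}). It depends only on $\wh A$. Each part of the
next theorem is used only to prove its own graded analogue. None is used for
Theorem~\ref{ThmA}(1), (2) or for Theorem~\ref{ThmB}.

\begin{theorem}\label{Ungraded}
Let $B$ be a perfectoid ring.
\begin{enumerate}
\item If $A$ is a $B$-algebra and $A_{\perfd}$ is discrete, then $A_{\perfd}$ is
a perfectoid ring \cite[Corollary 8.14]{BS22}.
\item The functor $(-)_{\perfd}$ from $p$-adically complete $B$-algebras to
derived $p$-complete $\Einf$-$B$-algebras preserves small colimits
\cite[Construction 7.6, Propositions 8.5 and 8.13]{BS22}.
\item If $A\to A'$ is a ring map such that the relative Frobenius of
$A/^Lp\to A'/^Lp$ is an isomorphism, then
$(A'\otimes^L_AA_{\perfd})^\wedge\cong A'_{\perfd}$
\cite[Proposition 3.18]{BMP24}.\footnote{The reference assumes that $p$ lies in
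the Jacobson radicals. Inverting $1+pA$ and $1+pA'$ achieves this and changes
neither the hypothesis nor the conclusion.}
\item The map
$B[x_1,\dots,x_n]_{\perfd}\to B[x_1^{1/p^\infty},\dots,x_n^{1/p^\infty}]^\wedge$
is descendable in derived $p$-complete modules \cite[Lemma 8.6]{BS22}.
\end{enumerate}
\end{theorem}

Here a map of commutative algebras $T\to T'$ with fiber $J$ is
\emph{descendable} if the $T$-linear map $J^{\otimes_Tm}\to T$ is null for some
$m$; see \cite[Section 3]{Mat16} for equivalent conditions.

\subsection{Graded perfectoid rings}

\begin{definition}[{\cite[Definition 4.1]{IY25}}]
A graded ring $P$ is \emph{graded perfectoid} if every $P_g$ is $p$-adically
complete and $\wh P$ is perfectoid. We write $\cG_R$ for the category of graded
perfectoid algebras over a graded ring $R$.
\end{definition}

For such $P$, the projection $P\to P_g$ extends to $\wh P$. Thus \emph{$P_g$ is
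a direct summand of $\wh P$, naturally in $P$}. In particular
$P[p^\infty]=P[p]$, and so $P^\wedge=\wh P$.

\section{Absolute graded perfectoidization}\label{SecGraded}

\subsection{Limits over perfectoid algebras}

\begin{lemma}\label{Weak}
For every ring $A$, the category $\cP_A$ has binary coproducts and a weakly
initial object, that is, an object mapping to every object.
\end{lemma}

\begin{proof}
Let $Q$ and $Q'=W(S')/\xi'$ be in $\cP_A$, and let $M$ be the multiplicative
monoid of $S'$. Teichm\"uller lifts define a map
$\wh{Q[M]}\to\wh{Q\otimes_AQ'}$. It is surjective modulo $p$, hence surjective.
By (P2) and (P3) its target has an initial perfectoid algebra, and this is the
coproduct of $Q$ and $Q'$.

Put $\kappa=(|A|+\aleph_0)^{\aleph_0}$ and let $Q=W(S)/\xi$ be in $\cP_A$. Lift
the image of each $a\in A$ to $w_a\in W(S)$, with $w_1=1$, and write
\[
w_a+w_b-w_{a+b}=\xi u_{a,b},\qquad w_aw_b-w_{ab}=\xi v_{a,b}.
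\]
Take the smallest perfect subring of $S$ containing $\xi_1^{-1}$ and the Witt
coordinates of $\xi$ and of all $w_a,u_{a,b},v_{a,b}$. Let $S_1$ be its
$\xi_0$-adic completion. Then $a\mapsto w_a$ factors $A\to Q$ through
$W(S_1)/\xi$, a perfectoid ring of cardinality at most $\kappa$. Hence the
product of a set of representatives of the perfectoid $A$-algebras of
cardinality at most $\kappa$ is weakly initial.
\end{proof}

\begin{proposition}\label{Cech}
For every functor $F$ from $\cP_A$ to abelian groups, $\lim F$ exists in
$\cD(\Z)$. The functor $F\mapsto\lim F$ commutes with direct sums and filtered
colimits.
\end{proposition}

\begin{proof}
Let $Q^n$ be the coproduct of $n+1$ copies of a weakly initial object $Q^0$.
For $Q\in\cP_A$, the simplicial set
$\Hom(Q^\bullet,Q)=\Hom(Q^0,Q)^{\bullet+1}$ is the \v Cech nerve of a nonempty
set, so it is contractible. Its category of simplices is the comma category of
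$Q^\bullet\colon\Delta\to\cP_A$ over $Q$. By Quillen's Theorem A, $\lim F$ is
therefore the complex
\[
F(Q^0)\to F(Q^1)\to F(Q^2)\to\cdots,
\]
whose formation commutes with direct sums and filtered colimits.
\end{proof}

\subsection{Existence and completion}

\begin{proof}[Proof of Theorem~\ref{ThmA}(1)--(3)]
For $Q\in\cP_R$, make the group algebra $Q[G]=\bigoplus_gQt^g$ a graded
$R$-algebra by sending $r\in R_g$ to $rt^g$. It lies in $\cG_R$ by (P2). For
$P\in\cG_R$, setting $t^g=1$ identifies graded $R$-algebra maps $P\to Q[G]$ with
$R$-algebra maps $P\to Q$, hence with maps $\wh P\to Q$ in $\cP_R$. So
$P\mapsto\wh P$ is a left adjoint, and for every functor $F$ on $\cP_R$ we have
\begin{equation}\label{Restrict}
\lim_{Q\in\cP_R}F(Q)\cong\lim_{P\in\cG_R}F(\wh P).
\end{equation}

(1) Since $P_g$ is a natural summand of $\wh P$, the limit $T_g=\lim_PP_g$ is a
summand of $\lim_P\wh P=R_{\perfd}$. It is therefore small and derived
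$p$-complete. Thus $T=R_{\grpfd}$ exists, with components $T_g$.

(2) For the same reason, the first of the two canonical maps
\[
\bigoplus_{g\in G}\lim_PP_g\longrightarrow\lim_P\bigoplus_{g\in G}P_g,
\qquad
\bigoplus_{g\in G}\lim_P\wh P\longrightarrow\lim_P\bigoplus_{g\in G}\wh P
\]
is a retract of the second. The second is an isomorphism by \eqref{Restrict}
and Proposition~\ref{Cech}. Hence so is the first, which means that
$T\cong\lim_PP$ also as ungraded $\Einf$-$R$-algebras. Completing gives
$T^\wedge\cong\lim_P\wh P=R_{\perfd}$, naturally in $R$.

(3) By Theorem~\ref{Ungraded}(1), $R_{\perfd}$ is a perfectoid ring. Its
summands $T_g$ are then discrete and $p$-adically complete, with
$T_g[p^\infty]=T_g[p]$. So $\wh T=T^\wedge=R_{\perfd}$, and $T\in\cG_R$. Thus $T$
is a limit of the identity functor of $\cG_R$, that is, an initial object.
\end{proof}

\subsection{Colimit preservation, base change and descendability}
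In this subsection, tensor products and colimits are completed: gradedwise for
graded objects, and in the usual sense for ungraded ones.

\begin{lemma}\label{Faithful}
Let $T$ be a graded $\Einf$-$\Z$-algebra. The functor
$\Phi(M)=(\bigoplus_gM_g)^\wedge$, from gradedwise derived $p$-complete graded
$T$-modules to derived $p$-complete $T^\wedge$-modules, is symmetric monoidal
and preserves colimits. It reflects null maps and isomorphisms.
\end{lemma}

\begin{proof}
Forgetting the grading and completing both have the first two properties. The
right adjoint of $\Phi$ places a given module in every degree. The unit of this
adjunction at $M$ is obtained by tensoring $M$ with the split inclusion of
graded abelian groups $\Z\to\Z[G]$, so it has a retraction. Hence $\Phi$
reflects null maps. Applying this to the identity of a cone shows that $\Phi$
reflects isomorphisms.
\end{proof}

\begin{corollary}\label{Further}
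Let $R$ be a graded ring.
\begin{enumerate}
\item Suppose that $R$ is an algebra over a graded perfectoid ring. Then
$(-)_{\grpfd}$, as a functor from gradedwise $p$-adically complete graded
$R$-algebras to gradedwise derived $p$-complete graded
$\Einf$-$R_{\grpfd}$-algebras,\footnote{In \cite[Corollary 3.28]{IY26a} the
target is written as $R$-algebras. The empty colimit shows that it has to be
read as $R_{\grpfd}$-algebras. The two agree if $R$ is graded perfectoid.}
preserves small colimits.
\item If $R\to R'$ is a graded map such that the relative Frobenius of
$R/^Lp\to R'/^Lp$ is an isomorphism, then
$R'\mathbin{\wh\otimes}^L_RR_{\grpfd}\to R'_{\grpfd}$ is an isomorphism.
\item Suppose that $R$ is graded perfectoid, and let $x_1,\dots,x_n$ be
homogeneous variables of any degrees. Then the map from
$R[x_1,\dots,x_n]_{\grpfd}$ to the gradedwise completion of
$R[x_1^{1/p^\infty},\dots,x_n^{1/p^\infty}]$ is descendable in gradedwise
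derived $p$-complete graded modules.
\end{enumerate}
\end{corollary}

\begin{proof}
Each assertion says that a canonical map is an isomorphism or is null. By
Lemma~\ref{Faithful} we may check this after applying $\Phi$, which turns
$(-)_{\grpfd}$ into $(-)_{\perfd}$ by Theorem~\ref{ThmA}(2). Then (2) and (3)
become Theorem~\ref{Ungraded}(3) and (4). For (1), the functor
$R'\mapsto\wh{R'}$ to $p$-adically complete $\wh R$-algebras preserves colimits,
being left adjoint to $A\mapsto A[G]$. It remains to apply
Theorem~\ref{Ungraded}(2) and pass to the categories of objects under $\wh R$
and under $R_{\perfd}$.
\end{proof}

\section{Perfectoidization of structure sheaves}\label{SecSheaf}

Let $X$ be a quasi-compact separated scheme, and let $\cD(X)$ be the derived
$\infty$-category of all $\cO_X$-modules. We regard sheaves on $\wh X$ as sheaves
on $X$ through the closed embedding of the underlying spaces.

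In \cite[Definition 4.10]{IY26a}, $\cO_{\wh X,\perfd}$ is defined as the derived
pushforward of the structure sheaf from the arc site of $\wh X$ to its Zariski
site. On affine opens, arc cohomology is perfectoidization:
\begin{equation}\label{Sections}
R\Gamma(\Spec A,\cO_{\wh X,\perfd})=A_{\perfd},
\end{equation}
compatibly with restriction. This is \cite[Proposition 8.10 and Corollary
8.11]{BS22}, which need no perfectoid base \cite[Section 3]{BMP24}. We use
nothing else about the arc topology, so the reader may take \eqref{Sections} as
the definition.

The next proposition also follows from Theorem~\ref{Ungraded}(3), but the
\v Cech complex gives it directly.

\begin{proposition}\label{Qcoh}
The complex $\cF=\cO_{\wh X,\perfd}\in\cD(X)$ is derived $p$-complete, and
$\cF/^Lp$ lies in $\cD_{\qcoh}(X)$.
\end{proposition}

\begin{proof}
Completeness can be checked on sections over affine opens, where it follows
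from \eqref{Sections}. Let $\Spec A\subseteq X$ be open and let $f\in A$. The
functor $Q\mapsto\wh{Q[1/f]}=Q[1/f]^\wedge$ is left adjoint to the forgetful
functor $\cP_{A[1/f]}\to\cP_A$. Proposition~\ref{Cech} and restriction along
this left adjoint give
\[
(A_{\perfd}[1/f])^\wedge
\cong\Bigl(\lim_{Q\in\cP_A}Q[1/f]\Bigr)^\wedge
\cong\lim_{Q\in\cP_A}\wh{Q[1/f]}
\cong A[1/f]_{\perfd}.
\]
Reducing modulo $p$, we find $H^i(D(f),\cF/^Lp)=H^i(\Spec A,\cF/^Lp)[1/f]$ for
all $i$. So the cohomology sheaves of $\cF/^Lp$ are quasi-coherent.
\end{proof}

\section{Algebraization}\label{SecAlg}

The inclusion $\cD_{\qcoh}(X)\subseteq\cD(X)$ has a right adjoint $\rho$, the
\emph{derived quasi-coherator} \cite[Tag 0CR0]{Sta}. The functor $\rho$ is
exact. As the inclusion is symmetric monoidal, $\rho$ and the counit
$\varepsilon$ are lax symmetric monoidal \cite[Corollary 7.3.2.7]{Lur17}. As the
inclusion is fully faithful, $\varepsilon$ is an isomorphism on quasi-coherent
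complexes.

\begin{proof}[Proof of Theorem~\ref{ThmB}]
Put $\cF=\cO_{\wh X,\perfd}$ and define
\[
\cO_{X,\perfd}=\rho(\cF)\in\CAlg(\cD_{\qcoh}(X)).
\]

(1) The counit $\varepsilon\colon\rho(\cF)\to\cF$ is a map of
$\Einf$-$\cO_X$-algebras. Since $\rho$ is exact, $\varepsilon/^Lp$ is the counit
at $\cF/^Lp$, which is an isomorphism by Proposition~\ref{Qcoh}. Hence
$\rho(\cF)^\wedge\cong\cF^\wedge=\cF$.

(2) The fiber of $\cO_X/^Lp^n\to\cO_X/p^n\cO_X$ is a shift of $\cO_X[p^n]$, and
the transition maps between these fibers are multiplication by $p$. If the
torsion is bounded, this tower is pro-zero. Therefore
\[
\cM^\wedge\cong\lim_n\bigl(\cM\otimes^L_{\cO_X}\cO_X/p^n\cO_X\bigr)
\]
for every $\cM\in\cD(X)$, and in particular $\cO_X^\wedge=\cO_{\wh X}$. So the
completion of $\varepsilon$ is an isomorphism \eqref{Formula} of
$\Einf$-$\cO_{\wh X}$-algebras. Both sides belong to $\cD_{\qcoh}(\wh X)$: they
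are complete, and their base change along $\cO_{\wh X}\to\cO_X/p^n\cO_X$ is the
quasi-coherent complex $\rho(\cF)\otimes^L_{\cO_X}\cO_X/p^n\cO_X$.

(3) The scheme $X$ is covered by the affine opens of the form $X_f$, with
$f\in R_d$ and $d>0$. The symmetric monoidal functor
$\wt{(-)}\colon\cD_{\Z\gr}(R)\to\cD_{\qcoh}(X)$ is given on them by
$R\Gamma(X_f,\wt M)=M[1/f]_0$. Its right adjoint is
$\Gamma_*(\cM)=\bigoplus_{n\in\Z}R\Hom(L^{\otimes-n},\cM)$. For quasi-coherent
$\cM$, the counit $\wt{\Gamma_*(\cM)}\to\cM$ is an isomorphism. Indeed,
$R\Gamma(X,-)$ commutes with colimits in $\cD_{\qcoh}(X)$, so
\[
\Gamma_*(\cM)[1/f]_0
=R\Gamma\Bigl(X,\varinjlim_{\cdot f}\cM\otimes L^{\otimes nd}\Bigr)
=R\Gamma(X_f,\cM).
\]
Take $\cM=\rho(\cF)$. Since $L^{\otimes-n}$ is quasi-coherent, adjunction gives
$\Gamma_*(\rho(\cF))=\Gamma_*(\cF)=S$. Thus $\wt S\cong\cO_{X,\perfd}$ as
$\Einf$-algebras.
\end{proof}

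\begin{remark}
The same algebra serves for the $I$-adic variant of \cite[Section 5]{IY26a},
where $I\subseteq H^0(X,\cO_X)$ is a finitely generated ideal containing $p$.
There the limits run over $I$-adically complete perfectoid algebras. The
$I$-adic completion of a perfectoid ring is perfectoid and equals its derived
$I$-completion \cite[Lemma 2.3]{IY25}. Since completion is a left adjoint, the
$I$-adic variant of $\cF$ is the derived $I$-completion of $\cF$, and hence of
$\cO_{X,\perfd}$.
\end{remark}

\appendix

\section{Two counterexamples}\label{SecApp}

Let $V$ be the perfectoid ring $\Z_p[\zeta_{p^\infty}]^\wedge$. Each scheme $X$
below has an ample line bundle and is universally closed over $H^0(X,\cO_X)=V$.
Thus each satisfies all the hypotheses of \cite[Theorem B]{IY26a}.

\subsection{The sheaf associated with the graded perfectoidization}

\begin{proposition}\label{CounterOne}
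Let $X=\Spec V$ and $L=\cO_X$, so that the section ring is $R=V[t]$. Let
$G=\Z[1/p]$ and $T=R_{\grpfd}$. Then $H^1(X,\wt T^{\,\wedge})\neq0$, whereas
$R\Gamma(X,\cO_{\wh X,\perfd})=V$. So $\wt T$ is not an algebraization of
$\cO_{\wh X,\perfd}$.
\end{proposition}

\begin{proof}
We have $V_{\perfd}=V$ and $R\Gamma(X,\wt T^{\,\wedge})=(T[1/t]_0)^\wedge$. We
construct a nonzero class in degree $1$; it is a form of the Faltings extension.

Put $\epsilon=(1,\zeta_p,\zeta_{p^2},\dots)\in V^\flat$ and
$\xi=([\epsilon]-1)/([\epsilon^{1/p}]-1)$. For every perfectoid $V$-algebra $Q$,
the element $\xi$ is a nonzerodivisor generating the kernel of
$\theta\colon W(Q^\flat)\to Q$
\cite[Lemma 3.10, Remark 3.11 and Example 3.16]{BMS18}. This gives an exact
sequence of functors on $\cP_R$,
\[
0\to Q\xrightarrow{\ \xi\ }W(Q^\flat)/\xi^2\xrightarrow{\ \theta\ }Q\to0.
\]
Let $c\in H^1(\lim_QQ)=H^1(\lim_P\wh P)$ be the boundary of
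$t\in H^0(\lim_QQ)$. The projections $\wh P\to P_1$ send it to a class
$c_1\in H^1(T_1)$.

The algebra $E=V[t^{\pm1/p^\infty}]\in\cG_R$ has the automorphism
$\gamma\colon t^{1/p^n}\mapsto\zeta_{p^n}t^{1/p^n}$. Restricting the limit along
the resulting functor $B\Z\to\cG_R$ gives a graded $R$-linear map
$T\to R\Gamma(\Z,E)$. On the target, $t$ is invertible. Its degree zero
component is $V\oplus V[-1]$, because $\gamma$ fixes $E_0=V$, and this is
derived $p$-complete. We obtain a map
\[
H^1\bigl((T[1/t]_0)^\wedge\bigr)\longrightarrow H^1(\Z,E_0)=V.
\]
To compute the image of $c_1/t$, lift $t\in\wh E$ to $[t^\flat]$, where
$t^\flat=(t,t^{1/p},\dots)$. Then
\[
(\gamma-1)[t^\flat]=\xi\cdot([\epsilon^{1/p}]-1)[t^\flat],
\qquad
\theta\bigl(([\epsilon^{1/p}]-1)[t^\flat]\bigr)=(\zeta_p-1)t.
\]
So $c$ restricts to the cocycle $\gamma\mapsto(\zeta_p-1)t$, and $c_1/t$ maps to
$\zeta_p-1\neq0$.
\end{proof}

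\begin{remark}
The proof of \cite[Theorem 5.7]{IY26a} identifies the limit of the perfectoid
$R[1/f]_0$-algebras with the limit of $P_0$ over graded perfectoid
$R[1/f]$-algebras $P$, on the ground that each of the former occurs as some
$P_0$. This does not account for automorphisms such as $\gamma$, which change
the $p$-power roots of $L$ and fix $P_0$.
\end{remark}

\subsection{The torsion hypothesis}
Let $Y$ be the inverse limit of $\mathbb P^1_V$ along $[s:t]\mapsto[s^p:t^p]$,
and let $\cO_Y(1)$ be pulled back from the first term. Let $X$ be the relative
spectrum over $Y$ of
\[
\cO_Y\ \oplus\ \cO_Y(-1)/p\ \oplus\
\bigl(\cO_Y(-2)\otimes\mathbb Q_p/\Z_p\bigr).
\]
Here sections $a,b$ of the second summand have product $ab\otimes p^{-1}$ in the
third, and all other products among the last two summands vanish. The morphism
$X\to\mathbb P^1_V$ is integral, and the last two summands have no nonzero
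global sections. So $X$ is as described at the start of this appendix.

\begin{proposition}\label{CounterTwo}
For this $X$, no object of $\CAlg(\cD_{\qcoh}(X))$ satisfies \eqref{Formula}.
\end{proposition}

\begin{proof}
A standard affine chart of $X$ has coordinate ring
\[
A=B\oplus(B/p)x\oplus N,\qquad B=V[t^{1/p^\infty}],\quad N=B[1/p]/B,
\]
where $0\ne x^2\in N[p]$ and $xN=N^2=0$. Perfectoid rings are reduced, so
$A_{\perfd}=\wh B$. The ring $A'=A/N$ has bounded $p^\infty$-torsion, and
$A/p^nA=A'/p^nA'$ because $N$ is $p$-divisible. Thus \eqref{Formula} would give
an $\Einf$-$A$-algebra $M$ with $(M\otimes^L_AA')^\wedge\cong\wh B$ as
$A'$-algebras.

Then $(M\otimes^L_AA')/^Lp=B/p$ is discrete, while $N/^Lp$ is $N[p]$ placed in
degree $-1$. Tensoring $N\to A\to A'$ with $M/^Lp$ therefore gives
\[
H^{-1}(M/^Lp)\cong H^0(M\otimes^L_AN[p])\cong\wh B\otimes_{A'}N[p]=N[p].
\]
Under this identification, the unit of $M$ induces an $A$-linear map
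$r\colon A[p]=H^{-1}(A/^Lp)\to N[p]$ that is the identity on $N[p]$. But then
$x^2=r(x^2)=x\,r(x)\in xN=0$, a contradiction.
\end{proof}

\end{document}
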